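\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\eps{\epsilon}
\def\la{\lambda}
\def\Si{\Sigma}
\def\om{\omega}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\Hom{\operatorname{Hom}}

\title{Stable actions of discrete groups on symmetric spaces:\\
A converse to the local-to-global principle}
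\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove converses to the local-to-global principle and to the stability theorem for Morse (equivalently, Anosov) actions. If an action of a nonelementary hyperbolic group on a symmetric space is not Morse, then the images of uniform quasigeodesics can be closed up by arbitrarily small local perturbations. We deduce that a representation of a nonabelian free group, or a Zariski dense representation of a surface group, is Anosov if and only if all uniformly small deformations of its restrictions to finite index subgroups are discrete. Otherwise some of these deformations are dense and some are not faithful.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type and $\Ga$ a word hyperbolic group. Kapovich, Leeb and Porti \cite{KLP2} showed that the Morse property of a path in $X$ can be verified on pieces of bounded length. They deduced that Morse actions $\rho:\Ga\to G$, which are the same as Anosov representations \cite{KLP1}, are stable under deformation. Since their argument is local, it proves more than openness in $\Hom(\Ga,G)$: a generator may be perturbed differently at each place where it occurs. We show that stability in this stronger sense {\em characterizes} Morse actions. Throughout, ``Morse'' means $\tau_{mod}$-Morse for some face type $\tau_{mod}$.

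Fix a finite symmetric generating set $S$ of $\Ga$, and let $U_\eps$ be the open $\eps$-ball around $1\in G$. An {\em $\eps$-perturbation} of a word $w=s_1\cdots s_n$ in $S$ is a sequence
$$
g_i=\rho(s_1)u_1\cdots\rho(s_i)u_i\quad(0\le i\le n),\qquad u_1,\dots,u_n\in U_\eps .
$$
Its {\em value} is $g_n$. A nonempty word $w$ is {\em $(L,A)$-periodic} if $\cdots www\cdots$ labels an $(L,A)$-quasigeodesic in the Cayley graph.

\begin{thm}[Converse of the local-to-global principle]\label{thm:A}
Let $\Ga$ be a nonelementary hyperbolic group. There exist $L,A$, depending only on $(\Ga,S)$, such that every $\rho:\Ga\to G$ satisfies exactly one of the following:

(i) $\rho$ is Morse, and for some $\eps>0$ the $\eps$-perturbations of $(L,A)$-periodic words project to uniformly Morse quasigeodesics in $X$.

(ii) For every $\eps>0$, every element of $G$ is the value of $\eps$-perturbations of arbitrarily long $(L,A)$-periodic words.
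\end{thm}

Theorem \ref{thm:closing} is a quantitative version. For free groups and surface groups we realize these perturbations by representations of finite index subgroups.

\begin{dfn}[Virtual deformation]\label{dfn:virt}
A {\em virtual $\eps$-deformation} of $\rho$ is a homomorphism $\rho':\Ga'\to G$ of a finite index subgroup $\Ga'<\Ga$ which extends to a map $f:\Ga\to G$ such that
\begin{equation}\label{eq:virt}
f(\ga\eta)=\rho'(\ga)f(\eta),\qquad f(\eta)^{-1}f(\eta s)\in\rho(s)U_\eps
\end{equation}
for all $\ga\in\Ga'$, $\eta\in\Ga$ and $s\in S$.
\end{dfn}

Thus one lifts the flat connection defined by $\rho$ to a finite cover and changes it by less than $\eps$ on each edge, keeping it flat. For $\Ga'=\Ga$ this is ordinary closeness in $\Hom(\Ga,G)$. Our main result is:

\begin{thm}[Stable actions are Morse]\label{thm:B}
Suppose that $\Ga$ is virtually a free group of finite rank $\ge2$ and $\rho:\Ga\to G$ is arbitrary, or that $\Ga$ is virtually a closed hyperbolic surface group and $\rho$ is Zariski dense. Then the following are equivalent:

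(i) $\rho$ is Morse.

(ii) For some $\eps>0$, all virtual $\eps$-deformations of $\rho$ are quasiisometric embeddings.

(iii) For some $\eps>0$, all of them have discrete image.

(iv) For some $\eps>0$, none of them has dense image.

(v) For some $\eps>0$, all of them have finite kernel.

\noindent Moreover, if $\rho$ is not Morse, then for every $\eps>0$ and $g\in G$ some virtual $\eps$-deformation sends an element of infinite order to a conjugate of $g$.
\end{thm}

Conditions (iii)--(v) involve no regularity, no limit set and no parabolic subgroup. The theorem has two consequences of a finite nature; see section \ref{sec:finite}.

1. Given $\eps$, a single finite index subgroup detects the instability of all non-Morse representations in a compact family.

2. For free groups, the semi-algorithm of \cite{KLP2} can be completed to a procedure which always stops. It certifies either that $\rho$ is Morse or that $\rho$ is unstable at a prescribed precision.

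\medskip
The relation to earlier work is as follows.

(a) Sullivan \cite{Su} proved that a nonrigid, robustly faithful representation into $PSL(2,\C)$ is convex cocompact. Potrie \cite[Q.~5]{Po} and Kassel \cite[Q.~1]{Ka} asked for higher rank analogues. The literal analogues fail \cite{DGKLM,T1}, even for virtually free groups in $GL(d,\R)$ \cite{T2}. Positive answers were obtained in \cite{CLP} for products of copies of $SL(2,\R)$ and $SL(2,\C)$, and for reducible representations of free groups into $SL(3,\R)$. Theorem \ref{thm:B} is a form of Sullivan's theorem which holds in every $G$.

(b) The strategy is that of $C^1$-dynamics, where Franks' lemma \cite{Fr} reduces stability questions to perturbations of matrix products. For linear cocycles, Bonatti, D\'\i az and Pujals \cite{BDP} showed that in the absence of a dominated splitting a periodic product can be perturbed to a homothety. With the dictionary of \cite{BPS}, this is the closest predecessor of Theorem \ref{thm:A}, and it covers the essence of the case $G=SL(d,\R)$. To treat all $G$, we use the theory of open semigroups of San Martin and Tonelli \cite{SM,ST} and the eigenvalue criterion of Kassel and Potrie \cite{KP}. The role of Franks' lemma is played by Propositions \ref{prop:free} and \ref{prop:surface}.

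(c) We do not settle the question for ordinary deformations of a fixed free group, posed in \cite{CLP}. The uniformity of $\eps$ over finite index subgroups is essential for our proof. For surface groups we also do not treat representations which fail to be Zariski dense.

\medskip
{\bf Organization of the paper.} Section \ref{sec:prelim} fixes notation and derives the stability of Morse actions from \cite{KLP2}. Theorem \ref{thm:A} is proven in section \ref{sec:closing}. In section \ref{sec:appl} we construct virtual deformations and prove Theorem \ref{thm:B} and its consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing notation and conventions}

\begin{itemize}
\item $G\ne1$ is a connected linear semisimple Lie group without compact factors, $\fg$ is its Lie algebra, and $K$ is the stabilizer of a base point $x\in X$. A representation $\rho$ is {\em Zariski dense} if $\Ad\rho(\Ga)$ is Zariski dense in $\Ad G$.

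\item We fix an $\Ad K$-invariant Euclidean norm on $\fg$. The balls $U_\eps$ refer to the resulting left invariant metric on $G$. They are invariant under conjugation by $K$, and $\exp Y\in U_\eps$ if $|Y|<\eps$.

\item $\fa$ is a Cartan subspace, $W$ the Weyl group, and $P=M\exp(\fa)N$ the minimal parabolic subgroup. The letters $\al,\beta$ denote simple roots. The vector $\om_\al\in\fa$ is defined by $\al(\om_\al)=1$ and $\beta(\om_\al)=0$ for $\beta\ne\al$.

\item Each $g\in G$ is a commuting product of an elliptic, a hyperbolic and a unipotent element. The hyperbolic part is conjugate to $\exp\la(g)$ with $\la(g)$ in the closed positive chamber. The Jordan projection $\la$ is continuous.

\item $\Ga$ is a nonelementary hyperbolic group, and $|\ga|_\infty=\lim|\ga^m|/m$ is the stable word length. Sequences in $X$ are regarded as piecewise constant paths.
\end{itemize}

\subsection{Morse actions}

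We refer to \cite[\S3]{KLP2} for Morse quasigeodesics and their parameters, called {\em Morse data}. An action is Morse if its orbit map sends uniform quasigeodesics to uniformly Morse quasigeodesics; it suffices to check this on geodesics. A path within distance $1$ of a Morse quasigeodesic is again one, with controlled datum. We need the following two results.

\begin{thm}[{\cite[Theorem 1.1]{KLP2}}]\label{thm:KLP}
For every Morse datum there is a scale $R$ such that the paths whose subpaths of length at most $R$ are Morse with this datum are uniformly Morse quasigeodesics.
\end{thm}

Define
$$
\kappa(\rho)=\max_\al\ |\om_\al|\,\inf_\ga\frac{\al(\la(\rho(\ga)))}{|\ga|_\infty},
$$
where $\ga$ runs through the elements of infinite order.

\begin{thm}[{\cite[Proposition 1.2 and \S6]{KP}}]\label{thm:KP}
If $\kappa(\rho)>0$, then $\rho$ is Anosov, and hence Morse.
\end{thm}

\subsection{Virtual deformations}

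By equivariance, the second condition in \eqref{eq:virt} amounts to finitely many open conditions. Up to changing $\eps$, Definition \ref{dfn:virt} is insensitive to generating sets and to finite index:

\begin{lem}\label{lem:index}
Let $\Ga_0<\Ga$ be a finite index subgroup with any finite symmetric generating set. For every $\eps>0$ there is $\de>0$ such that virtual $\de$-deformations of $\rho|_{\Ga_0}$ are virtual $\eps$-deformations of $\rho$.
\end{lem}
\proof
Let $T\ni1$ be a set of representatives of $\Ga_0\backslash\Ga$. Extend $f$ from $\Ga_0$ to $\Ga$ by $f(\eta t)=f(\eta)\rho(t)$. If $ts=\eta't'$ with $\eta'\in\Ga_0$ and $t'\in T$, then
$$
f(\eta t)^{-1}f(\eta ts)=\rho(t)^{-1}f(\eta)^{-1}f(\eta\eta')\rho(t').
$$
Only finitely many $\eta'$ occur. So this tends uniformly to $\rho(t^{-1}\eta't')=\rho(s)$ as $\de\to0$.
\qed

\begin{prop}[Morse actions are stable]\label{prop:stable}
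Let $\rho$ be Morse, and let $L,A$ be given. For small $\eps$, the $\eps$-perturbations of words labeling $(L,A)$-quasigeodesics project to uniformly Morse quasigeodesics, and all virtual $\eps$-deformations of $\rho$ are Morse.
\end{prop}
\proof
The unperturbed paths in $X$ are uniformly Morse. Hence the paths within distance $1$ of translates of their subpaths have a common Morse datum. Let $R$ be the corresponding scale in Theorem \ref{thm:KLP}. If $\eps$ is small, every $\eps$-perturbation satisfies
$$
d\bigl(g_jx,\ g_i\rho(s_{i+1}\cdots s_j)x\bigr)\le1\qquad\text{for } i\le j\le i+R+1 .
$$
Theorem \ref{thm:KLP} gives the first claim. For a virtual $\eps$-deformation, $f$ sends geodesics of $\Ga$ to translates of $\eps$-perturbations. So $\eta\mapsto f(\eta)x$ is a Morse map. Its restriction to $\Ga'$ is the orbit map of $\rho'$.
\qed

\section{Closing perturbed quasigeodesics}\label{sec:closing}

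We will find a family of uniformly periodic words which is closed under concatenation. The values of their $\eps$-perturbations form an open subsemigroup of $G$, and we have to show that it is all of $G$.

\subsection{Open semigroups}

The ideas of this subsection are those of \cite{SM,ST}, where Lemma \ref{lem:transitive} is proven. We include proofs in the form that we need.

\begin{lem}\label{lem:hyp}
If an open subsemigroup $\Si\subset G$ contains $h$, then it contains a conjugate of $\exp(m\la(h))$ for some integer $m\ge1$.
\end{lem}
\proof
Write $h=ea\exp Y$ with $e$ elliptic, $a$ hyperbolic and $Y$ nilpotent. The centralizer of $e$ and $a$ in $\fg$ is reductive in $\fg$ and contains $Y$. By the Jacobson--Morozov theorem, $Y$ is zero or lies in a copy of $\mathfrak{sl}(2,\R)$ in this centralizer, where it is a limit of elliptic elements. Since $\Si$ is open, we may assume, after changing $e$, that $h=ea$. The closure of $\langle e\rangle$ is a compact abelian Lie group commuting with $a$, and its torsion elements are dense in it. So we may also assume that $e^m=1$. Then $a^m\in\Si$.
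\qed

\medskip
By openness, every nonempty open subsemigroup therefore contains a conjugate of $\exp H$ for some $H$ in the open positive chamber.

\begin{lem}\label{lem:transitive}
An open subsemigroup $\Si\subset G$ which acts transitively on $G/P$ equals $G$.
\end{lem}
\proof
Let $\chi:P\to\fa$ be the natural homomorphism, with kernel $MN$. Then $\Xi=\chi(\Si\cap P)$ is an open subsemigroup of $\fa$. Take $g\in\Si$ conjugate to $\exp H$ with $H$ regular. For $w\in W$, write $g=c\exp(wH)c^{-1}$. By transitivity there are $p,q\in\Si$ with $pc\in P$ and $c^{-1}q\in P$. Then $pg^nq\in\Si\cap P$, and
$$
\chi(pg^nq)=\chi(pc)+n\,wH+\chi(c^{-1}q).
$$
So a linear form which is nonnegative on $\Xi$ is nonnegative on the orbit $WH$. This orbit spans $\fa$ and has sum zero, and hence the form vanishes.

It follows that $0$ is interior to the convex hull of finitely many points of $\Xi$. As $\Xi$ is open, we may take these points rational with respect to some basis. Then $0$ is a rational convex combination of them, and clearing denominators gives $0\in\Xi$. Thus $\Si$ contains an element $h\in MN$. Since $\la(h)=0$, Lemma \ref{lem:hyp} gives $1\in\Si$. A neighborhood of $1$ generates the connected group $G$ as a semigroup.
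\qed

\begin{prop}[Singular elements of all types]\label{prop:semigroup}
Let $\Si\subset G$ be an open subsemigroup. Suppose that for every simple root $\al$ there are an open subsemigroup $\Si_\al$, an element $h_\al\in\Si_\al$ with $\al(\la(h_\al))=0$, and elements $a_\al,b_\al\in G$ with $a_\al\Si_\al b_\al\subset\Si$. Then $\Si=G$.
\end{prop}
\proof
1. Put
$$
D=\bigcap_{\xi\in G/P}\Si\xi\ \subset G/P .
$$
Every orbit $\Si\xi$ is open, and $\Si\cdot\overline{\Si\xi}\subset\Si\xi$. Indeed, if $g\in\Si$ and $\zeta\in\overline{\Si\xi}$, then $g\zeta=g'\zeta'$ for some $\zeta'\in\Si\xi$ near $\zeta$ and some $g'\in\Si$ near $g$. Consequently
\begin{equation}\label{eq:D}
\Si\overline D\subset D.
\end{equation}
Let $g\in\Si$ be conjugate to the exponential of a regular element of $\fa$. Its attracting fixed point $g^+\in G/P$ has a dense basin, so $g^+\in\overline{\Si\xi}$ for all $\xi$. Hence $g^+=gg^+\in D$. Thus $D$ is nonempty, and $D=\Si\xi$ for every $\xi\in D$. In particular, $D$ is open.

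2. Fix $\al$. Let $P_\al\supset P$ be the parabolic subgroup whose Levi factor has $\al$ as its only simple root. We claim that $D$ is a union of fibers of $G/P\to G/P_\al$.

We may conjugate $\Si_\al$ and adjust $a_\al,b_\al$ accordingly. By Lemma \ref{lem:hyp} and openness, we can then assume that $\exp H\in\Si_\al$, where $\al(H)=0$ and $\beta(H)>0$ for $\beta\ne\al$. Let $Z$ be the identity component of the centralizer of $H$. It acts transitively on the fiber $F=P_\al/P$. There is a neighborhood $O$ of $1$ in $Z$ with $O\exp H\subset\Si_\al$. The powers $O^n$ exhaust $Z$. So for every $z\in Z$ we have $z\exp(nH)\in\Si_\al$ for all large $n$.

For $\zeta$ in a dense subset of $G/P$, namely the preimage of the open Schubert cell of $G/P_\al$, the sequence $\exp(nH)\zeta$ converges to a point of $F$. Choose $\xi\in D$ such that $\zeta=b_\al\xi$ has this property, and let $\zeta_\infty\in F$ be the limit. Then
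$$
D\ni a_\al z\exp(nH)b_\al\xi\longrightarrow a_\al z\zeta_\infty
$$
for every $z\in Z$. So $a_\al F\subset\overline D$, and by \eqref{eq:D} the set $D$ contains an entire fiber. The claim follows, since $\Si$ permutes the fibers and is transitive on $D$.

3. The preimage of $D$ in $G$ is therefore right invariant under all $P_\al$. These subgroups generate $G$. So $D=G/P$, and Lemma \ref{lem:transitive} applies.
\qed

\subsection{Removing an eigenvalue gap}

A gap which is small compared to the length of a word can be removed by distributing the correction over all letters.

\begin{lem}\label{lem:gap}
Let $w=s_1\cdots s_n$ and $g=\rho(w)$. If $|\om_\al|\,\al(\la(g))<n\eps$, then some $\eps$-perturbation of $w$ has a value $h$ with $\al(\la(h))=0$.
\end{lem}
\proof
Put $\om=\om_\al$ and $t=\al(\la(g))/n$. We may assume that $t>0$. Let $Q\supset P$ be the parabolic subgroup whose Levi factor is the centralizer $Z_G(\om)$, and let $\pi:Q\to Z_G(\om)$ be the projection. Since $\pi(q)$ is a limit of conjugates of $q$, we have $\la\circ\pi=\la$ on $Q$.

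Write $g=cg_0c^{-1}$, where $g_0$ has hyperbolic part $\exp\la(g)$. Every root vanishing on $\la(g)$ vanishes on $\om$, because $\al(\la(g))>0$. Therefore $g_0\in Z_G(\la(g))\subset Z_G(\om)$, and $g$ fixes $cQ\in G/Q$. Choose $k_0,\dots,k_n\in K$, with $k_n=k_0$, such that
$$
k_iQ=\rho(s_{i+1}\cdots s_n)\,cQ .
$$
Then $q_i=k_{i-1}^{-1}\rho(s_i)k_i$ lies in $Q$, and $q_1\cdots q_n=k_0^{-1}gk_0$ is conjugate to $g_0$ in $Q$.

Set $u_i=k_i\exp(-t\om)k_i^{-1}\in U_\eps$. The value $h$ of this perturbation is conjugate to
$$
q_1\exp(-t\om)\cdots q_n\exp(-t\om).
$$
As $\exp(t\om)$ is central in $Z_G(\om)$, the image of this product under $\pi$ is conjugate to $g_0\exp(-nt\om)$. The hyperbolic part of the latter is the exponential of $\la(g)-nt\om$. This vector lies in the closed positive chamber and is annihilated by $\al$.
\qed

\subsection{Concatenating periodic words}

A word is {\em cyclically minimal} if no shorter word represents a conjugate element. If $w$ is such a word, then $\cdots www\cdots$ labels a $|w|$-local geodesic. We use the fact that in a hyperbolic space, paths which are uniform quasigeodesics on a sufficiently large scale are uniform quasigeodesics \cite[Ch.~3]{CDP}.

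\begin{lem}\label{lem:concat}
There are constants $R,L,A$, depending only on $(\Ga,S)$, and for each pair $w,w'$ of cyclically minimal words of length $\ge R$ there is a word $c(w,w')$, such that for every biinfinite sequence $(w_k)$ of such words,
$$
\cdots w_k\,c(w_k,w_{k+1})\,w_{k+1}\cdots
$$
labels an $(L,A)$-quasigeodesic. We can take $c(w,w)$ empty. If $\Ga$ is free and $S$ is a symmetrized basis, we can take $(L,A)=(1,0)$.
\end{lem}
\proof
Here ``uniform'' means depending only on $(\Ga,S)$. If $w\ne w'$ are long enough, then their periodic paths $p,p'$ are uniform quasigeodesics. As $\Ga$ is nonelementary, we can translate $p'$ so that $p(-\infty)\ne p'(+\infty)$. Let $q$ be a geodesic joining these ideal points. Sufficiently remote tails $p|_{(-\infty,i]}$ and $p'|_{[j,\infty)}$ are uniformly close to disjoint subrays of $q$. Take $i$ and $j$ to be multiples of the respective periods, and let $c(w,w')$ label a geodesic from $p(i)$ to $p'(j)$. The three pieces are uniform quasigeodesics which follow three consecutive parts of $q$. So
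\begin{equation}\label{eq:junction}
\cdots ww\,c(w,w')\,w'w'\cdots
\end{equation}
labels a uniform quasigeodesic. The same holds for $w=w'$ and $c(w,w)$ empty.

Choose $R$ larger than the local-to-global scale for these quasigeodesic constants. In the word of the lemma, every subword of length $R$ is a subword of one of the words \eqref{eq:junction}. This gives $L$ and $A$. In a tree, the two tails lie on $q$, and all these words are reduced.
\qed

\subsection{The closing lemma}

From now on, $L$ and $A$ are the constants of Lemma \ref{lem:concat}. They do not depend on $\rho$ or $\eps$.

\begin{thm}[Closing lemma]\label{thm:closing}
If $\eps>\kappa(\rho)$, then every element of $G$ is the value of $\eps$-perturbations of arbitrarily long $(L,A)$-periodic words.
\end{thm}
\proof
For each $\al$, choose $\ga_\al$ of infinite order with $|\om_\al|\,\al(\la(\rho(\ga_\al)))<\eps|\ga_\al|_\infty$. This inequality persists under taking positive powers and conjugates. So we may assume that $\ga_\al$ is represented by a cyclically minimal word $w_\al$ of length $\ge R$. The values of the $\eps$-perturbations of the words $w_\al^m$, $m\ge1$, form an open semigroup $\Si_\al$. Since $|w_\al|\ge|\ga_\al|_\infty$, Lemma \ref{lem:gap} provides $h_\al\in\Si_\al$ with $\al(\la(h_\al))=0$.

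Let $w_0$ be a cyclically minimal word of length $\ge R$, as long as we wish. Consider all nonempty concatenations of blocks
$$
w_0\,c(w_0,w_\al)\,w_\al^m\,c(w_\al,w_0),\qquad \al\text{ simple},\ m\ge1 .
$$
By Lemma \ref{lem:concat} they are $(L,A)$-periodic. The values of their $\eps$-perturbations form an open semigroup $\Si$, and
$$
\rho\bigl(w_0\,c(w_0,w_\al)\bigr)\,\Si_\al\,\rho\bigl(c(w_\al,w_0)\bigr)\subset\Si .
$$
By Proposition \ref{prop:semigroup}, $\Si=G$.
\qed

\medskip
{\em Proof of Theorem \ref{thm:A}.} If $\rho$ is Morse, then (i) holds by Proposition \ref{prop:stable}. Otherwise $\kappa(\rho)=0$ by Theorem \ref{thm:KP}, and (ii) holds by Theorem \ref{thm:closing}. The alternatives exclude each other, because long uniform quasigeodesics are not closed.
\qed

\section{Group-theoretic applications}\label{sec:appl}

We now realize perturbations of periodic words by virtual deformations.

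\subsection{Free groups}

Let $\Ga$ be free of rank $\ge2$, and let $S$ be a symmetrized basis. Then $(L,A)=(1,0)$, and the periodic words are the cyclically reduced ones.

\begin{prop}[Realization for free groups]\label{prop:free}
For every $\eps>0$ there is $\de>0$ with the following property. If $g$ is the value of a $\de$-perturbation of a cyclically reduced word $w$ of length $n\ge1$, then there is a virtual $\eps$-deformation $\rho':\Ga'\to G$ such that $\Ga'$ has index $n$, the element $w$ belongs to a basis of $\Ga'$, and $\rho'(w)=g$.
\end{prop}
\proof
The word $w$ defines an immersion of a circle with $n$ vertices into the rose. Following Hall \cite{Ha}, extend the partial permutation of the vertices given by each basis element to a permutation. This embeds the circle in a connected $n$-sheeted cover of the rose. Let $\Ga'$ be its fundamental group at the initial vertex of the circle. An embedded loop belongs to a basis.

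Label the $i$-th edge of the circle by $\rho(s_i)u_i$ and its reverse by the inverse element. Label every other oriented edge over $s\in S$ by $\rho(s)$. If $\de$ is small in terms of $\rho$ and $\eps$, all labels over $s$ lie in $\rho(s)U_\eps$. Define $f(\eta)$ as the product of the labels along the lift of $\eta$, and put $\rho'=f|_{\Ga'}$.
\qed

\subsection{Surface groups}

Let $\Ga<PSL(2,\R)$ be torsion-free and cocompact, and let $\rho$ be Zariski dense. Now the relator prevents us from changing a single edge. Instead we bend, in the sense of Thurston and Johnson--Millson \cite{JM}, along many disjoint closed geodesics in a finite cover. The deformation will be uniformly small because these geodesics cover a fixed finite set of closed geodesics in $\HH^2/\Ga$.

The bending directions are given by Goldman's variation function \cite{Go}. With $B$ the Killing form, define $V:G\to\fg$ by
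$$
B(V(g),Y)=\tr(\Ad g\circ\ad Y)\qquad(Y\in\fg),
$$
and put $V_c=V(\rho(c))$ for $c\in\Ga$. Then $V_{\eta c\eta^{-1}}=\Ad\rho(\eta)V_c$. The stabilizer of the axis of $c\ne1$ is cyclic, so its image under $\rho$ commutes with $\exp(tV_c)$.

\begin{dfn}[Gate]
A {\em gate} for an oriented geodesic $\ell\subset\HH^2$ is a sequence $c_1,\dots,c_m$ in $\Ga-\{1\}$ whose axes are pairwise disjoint and cross $\ell$ transversally in this order, and such that $V_{c_1},\dots,V_{c_m}$ is a basis of $\fg$.
\end{dfn}

\begin{lem}\label{lem:gate}
Every oriented geodesic has a gate.
\end{lem}
\proof
Let $I,J\subset S^1=\partial_\infty\HH^2$ be open intervals with disjoint closures. The set
$$
\Ga_{I,J}=\{c\in\Ga:\ c(S^1-I)\subset J\}
$$
is a semigroup, and the axes of its elements run from $I$ to $J$. We claim that the vectors $V_c$, $c\in\Ga_{I,J}$, span $\fg$.

Take $c\in\Ga$ with repelling point $c^-\in I$ and attracting point $c^+\in J$. For every $\eta\in\Ga$ we have $\eta c^+\ne c^-$, since otherwise $\eta$ would reverse the axis of $c$ and have order two. So $c^n$ and $c^n\eta c^n$ belong to $\Ga_{I,J}$ for large $n$. The linear span of $\Ad\rho(\Ga_{I,J})$ is a matrix algebra, and hence contains the inverses of its invertible elements. It therefore contains $\Ad\rho(\Ga)$ and, by Zariski density, $\Ad G$. If $Y$ is $B$-orthogonal to all $V_c$ with $c\in\Ga_{I,J}$, it follows that $\tr(\Ad g\circ\ad Y)=0$ for all $g\in G$. Differentiating at $g=1$ gives $B(\cdot,Y)=0$, so $Y=0$. This proves the claim.

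Now choose the $c_j$ one after another. At each step take $I$ and $J$ on opposite sides of $\ell$, so far along $\ell$ that the geodesics joining them lie beyond the axes already chosen. By the claim, $V_{c_j}$ can be chosen outside the span of its predecessors.
\qed

\medskip
For the passage to a finite cover we use that {\em products of finitely many cyclic subgroups of $\Ga$ are closed in the profinite topology}. Indeed, finitely generated subgroups of $\Ga$ are closed \cite{Sc}. In a hyperbolic group whose quasiconvex subgroups are closed, so are their finite products \cite[Theorem 1.1]{Mi}.

\begin{lem}\label{lem:cover}
Let $\ga\in\Ga-\{1\}$ have axis $\ell_0$. Let $\ell_1,\dots,\ell_r$ be axes of elements of $\Ga$ which cross $\ell_0$, with stabilizers $\Ga_1,\dots,\Ga_r$. Suppose that the lines $\ga^p\ell_j$, for $p\in\Z$ and $1\le j\le r$, are pairwise disjoint. Then there is a finite index subgroup $\Ga'\ni\ga$ such that for all $\eta\in\Ga'$ and $i,j\ge1$:

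(i) If $\eta\ell_j$ meets $\ell_i$, then $i=j$ and $\eta\in\Ga_j$.

(ii) If $\eta\ell_j$ meets $\ell_0$, then $\eta\in\langle\ga\rangle\Ga_j$.
\end{lem}
\proof
Put $\Ga_0=\langle\ga\rangle$. Each $\Ga_i$ acts cocompactly on $\ell_i$. So for $i\ge0$ and $j\ge1$, the set of $\eta\in\Ga$ such that $\eta\ell_j$ meets $\ell_i$ is a finite union of double cosets $E=\Ga_i\eta\Ga_j$.

Suppose that such an $E$ contains a power $\ga^p$. If $i\ge1$, the hypothesis gives $p=0$ and $i=j$, so $E=\Ga_j$. If $i=0$, then $E=\langle\ga\rangle\Ga_j$. These are the double cosets allowed by (i) and (ii).

For each of the remaining $E$, the set $\langle\ga\rangle E$ does not contain $1$. It is a translate of a product of three cyclic subgroups, and hence closed. Choose a finite index normal subgroup $\Ga''$ which is disjoint from these finitely many sets. Then $\Ga'=\langle\ga\rangle\Ga''$ is disjoint from the remaining double cosets.
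\qed

\begin{prop}[Realization for surface groups]\label{prop:surface}
For every $\eps>0$ there are $\de>0$ and $n_0$ with the following property. Let $w$ be an $(L,A)$-periodic word of length $n\ge n_0$ representing $\ga$, and let $g$ be the value of a $\de$-perturbation of $w$. Then there is a virtual $\eps$-deformation $\rho':\Ga'\to G$ such that $\ga\in\Ga'$ and $\rho'(\ga)$ is conjugate to $g$.
\end{prop}
\proof
1. {\em A finite set of gates.} Fix a point $o\in\HH^2$ which lies on no axis. Extend $w=s_1\cdots s_n$ periodically, and let $(\ga_i)_{i\in\Z}$ be the corresponding path in $\Ga$, with $\ga_0=1$ and $\ga_{i+n}=\ga\ga_i$. By the Morse Lemma in $\HH^2$, the points $\ga_io$ lie within a distance $D_0=D_0(L,A)$ of the oriented axis $\ell_0$ of $\ga$. Let $p_i$ be their projections to $\ell_0$.

The oriented geodesics $\ell$ with $d(o,\ell)\le D_0$ form a compact set, and being a gate for $\ell$ is an open condition on $\ell$. By Lemma \ref{lem:gate} there are a finite set $\mathcal G$ of gates and a number $D_1$ such that every such $\ell$ has a gate in $\mathcal G$ whose axes project to $\ell$ within distance $D_1$ of the projection of $o$. Choose $n_0$ so that $p_j$ lies more than $2D_1$ beyond $p_i$ whenever $j-i\ge n_0$. The data $\mathcal G$, $D_1$ and $n_0$ are independent of $w$.

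\medskip
2. {\em Collecting the perturbation at the gates.} Choose $0=i_0<i_1<\dots<i_\nu=n$ with consecutive differences between $n_0$ and $2n_0$. We have
$$
g\rho(\ga)^{-1}=\prod_{i=1}^n\rho(\ga_i)u_i\rho(\ga_i)^{-1}
=\prod_{k=0}^{\nu-1}\rho(\ga_{i_k})\,y_k\,\rho(\ga_{i_k})^{-1},
$$
where
$$
y_k=\prod_{i_k<i\le i_{k+1}}\rho(\ga_{i_k}^{-1}\ga_i)\,u_i\,\rho(\ga_{i_k}^{-1}\ga_i)^{-1}.
$$
This last product has at most $2n_0$ factors, and the conjugating words have length at most $2n_0$. So $y_k\to1$ as $\de\to0$, uniformly in $w$ and $k$.

Let $(c_{k1},\dots,c_{km})\in\mathcal G$ be a gate for $\ga_{i_k}^{-1}\ell_0$ as in Step 1. The inverse function theorem, applied to each of the finitely many gates, gives
$$
y_k=\exp(t_{k1}V_{c_{k1}})\cdots\exp(t_{km}V_{c_{km}}),\qquad|t_{kj}|\le\theta(\de),
$$
where $\theta(\de)$ is independent of $w$ and tends to $0$ with $\de$.

List the elements $\ga_{i_k}c_{kj}\ga_{i_k}^{-1}$ in lexicographic order as $c_1,\dots,c_r$. Let $\ell_j$ be the axis of $c_j$, and let $z_j=\exp(t_jV_{c_j})$ with the corresponding parameter $t_j$. Then
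\begin{equation}\label{eq:product}
g=z_1\cdots z_r\,\rho(\ga).
\end{equation}
Axes belonging to the same gate are disjoint. Different gates, including their translates under $\langle\ga\rangle$, have disjoint projections to $\ell_0$ by the choice of $n_0$. Hence the lines $\ga^p\ell_j$ are pairwise disjoint, and they cross $\ell_0$ in the lexicographic order of $(p,j)$.

\medskip
3. {\em Bending.} Let $\Ga'$ be given by Lemma \ref{lem:cover}, and put $\mathcal L=\Ga'\{\ell_1,\dots,\ell_r\}$. This is a locally finite family of disjoint lines, in which $\ell_1,\dots,\ell_r$ represent distinct orbits. Coorient $\ell_j$ by the direction of $\ell_0$. The group $\Ga_j$ preserves this coorientation, and $\rho(\Ga_j)$ commutes with $z_j$. So the coorientations extend $\Ga'$-invariantly to $\mathcal L$, and the weights
$$
z(\eta\ell_j)=\rho(\eta)z_j\rho(\eta)^{-1}\qquad(\eta\in\Ga')
$$
are well defined.

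For points $p,q$ off these lines, let $b(p,q)$ be the ordered product of the elements $z(\ell)^{\pm1}$ over the lines $\ell\in\mathcal L$ crossed by the segment $pq$. The sign is that of the crossing. As the lines are disjoint, $b(p,q)b(q,q')=b(p,q')$. Also $b(\eta p,\eta q)=\rho(\eta)b(p,q)\rho(\eta)^{-1}$ for $\eta\in\Ga'$. Define
$$
f(\eta)=b(o,\eta o)\rho(\eta)\qquad(\eta\in\Ga).
$$
By these two identities, $\rho'=f|_{\Ga'}$ is a homomorphism and $f$ is $\rho'$-equivariant.

Take $p\in\ell_0$ between $\ga^{-1}\ell_r$ and $\ell_1$. By Lemma \ref{lem:cover}(ii), $b(p,\ga p)=z_1\cdots z_r$. With \eqref{eq:product} we obtain
$$
\rho'(\ga)=b(o,p)\,b(p,\ga p)\,b(\ga p,\ga o)\,\rho(\ga)=b(o,p)\,g\,b(o,p)^{-1}.
$$

4. {\em The size of the deformation.} For $\eta\in\Ga$ and $s\in S$,
$$
f(\eta)^{-1}f(\eta s)=\rho(\eta)^{-1}b(\eta o,\eta so)\rho(\eta)\cdot\rho(s).
$$
Let $\mathcal C$ be the set of those conjugates of members of gates in $\mathcal G$ whose axes meet one of the segments from $o$ to $so$, $s\in S$. It is finite and independent of $w$. Every $\ell\in\mathcal L$ is the axis of a conjugate $c$ of a member of a gate in $\mathcal G$, with $z(\ell)=\exp(tV_c)$ and $|t|\le\theta(\de)$. If $\ell$ separates $\eta o$ from $\eta so$, then $\eta^{-1}c\eta\in\mathcal C$. Therefore $\rho(\eta)^{-1}b(\eta o,\eta so)\rho(\eta)$ is a product of at most $|\mathcal C|$ factors $\exp(tV_{c'})$ with $c'\in\mathcal C$ and $|t|\le\theta(\de)$. It tends to $1$ as $\de\to0$, uniformly in $w$, $\eta$ and $s$. So \eqref{eq:virt} holds for small $\de$.
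\qed

\subsection{Dense deformations}

Fix an element $g_*$ which generates a dense subgroup of a maximal torus of $K$. The Lie algebra of this torus meets every simple ideal of $\fg$ nontrivially. So if a closed subgroup of $G$ contains a conjugate of $g_*$ and its Lie algebra is an ideal, then it equals $G$.

\begin{lem}\label{lem:dense}
Let $\rho$ be Zariski dense. For small $\eps$, every virtual $\eps$-deformation whose image contains a conjugate of $g_*$ has dense image.
\end{lem}
\proof
Suppose that there are counterexamples with $\eps\to0$. For each of them, let $\fl$ be the Lie algebra of the closure of $\rho'(\Ga')$. After extraction, $\dim\fl=k<\dim\fg$ is constant. The map $\eta\mapsto\Ad f(\eta)^{-1}\fl$ factors through the finite set $\Ga'\backslash\Ga$. It takes values in the compact set of $k$-dimensional subspaces of $\fg$ which meet every simple ideal nontrivially.

Push forward the uniform probability measure on $\Ga'\backslash\Ga$, and let $\mu$ be a weak limit of the resulting measures. Right multiplication by $s\in S$ permutes $\Ga'\backslash\Ga$. By \eqref{eq:virt}, the measure $\mu$ is therefore $\rho(\Ga)$-invariant. The stabilizer of a probability measure on a real projective space is an algebraic group \cite[Theorem 3.2.4]{Zi}. Using the Pl\"ucker embedding, we conclude that $\mu$ is $G$-invariant.

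Every orbit of a unipotent one-parameter group in projective space converges to a fixed point. By Poincar\'e recurrence, all unipotent one-parameter subgroups of $G$ fix the support of $\mu$ pointwise. They generate $G$, so the support consists of ideals. But a proper ideal cannot meet every simple ideal nontrivially.
\qed

\medskip
{\em Proof of Theorem \ref{thm:B}.} Proposition \ref{prop:stable} shows that (i) implies (ii). Clearly (ii) implies (iii) and (v), and (iii) implies (iv).

Suppose that $\rho$ is not Morse, and fix $\eps>0$. The Morse property and Zariski density are unaffected by passing to a finite index subgroup. By Lemma \ref{lem:index}, we may assume that we are in the setting of Proposition \ref{prop:free} or of Proposition \ref{prop:surface}. Let $\de$ be as in that proposition. By Theorem \ref{thm:A}, any given $g\in G$ is the value of a $\de$-perturbation of an arbitrarily long $(L,A)$-periodic word. This word represents an element $\ga$ of infinite order, and we obtain a virtual $\eps$-deformation $\rho'$ with $\rho'(\ga)$ conjugate to $g$. This is the last assertion of the theorem. Taking $g=1$ shows that (v) fails.

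To show that (iv) fails, take $g=g_*$. For surface groups, Lemma \ref{lem:dense} applies after decreasing $\eps$. For free groups, let $d$ be the dimension of the linear span of $\Ad G$, and take the word of length at least $d$. Then $\Ga'$ has a basis consisting of $\ga$ and at least $d$ further elements. The $d$-tuples in $G$ whose images under $\Ad$ are linearly dependent form a proper analytic subset of $G^d$. So after an arbitrarily small change of $\rho'$ on $d$ of these further elements, $\Ad\rho'(\Ga')$ and $\Ad G$ have the same span. We keep the values of $f$ on a set of coset representatives containing $1$, so that $\rho'$ is still a virtual $\eps$-deformation. The Lie algebra of the closure of its image is now $\Ad G$-invariant, and the image contains $g_*$. Hence the image is dense.
\qed

\subsection{Finite tests}\label{sec:finite}

\begin{cor}[One cover suffices]
Let $\Ga$ be as in Theorem \ref{thm:B}, and let $\mathcal K\subset\Hom(\Ga,G)$ be compact. In the surface case, assume that $\mathcal K$ consists of Zariski dense representations. For every $\eps>0$ there is a finite index subgroup $\Ga_\eps<\Ga$ such that every non-Morse $\rho\in\mathcal K$ has a virtual $\eps$-deformation $\Ga_\eps\to G$ with dense image.
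\end{cor}
\proof
The non-Morse representations in $\mathcal K$ form a compact set, by Proposition \ref{prop:stable}. A virtual $\eps$-deformation of $\rho$ is also one of all representations near $\rho$. So by Theorem \ref{thm:B}, finitely many dense deformations serve the entire compact set. Let $\Ga_\eps$ be the intersection of their domains. Their restrictions to $\Ga_\eps$ are still dense, because $G$ is connected.
\qed

\begin{rem}[A terminating procedure]
Let $\Ga$ be free of rank $\ge2$, and let $\rho$ and $\eps$ be given. For computations we replace $U_\eps$ by a ball in a matrix norm. Run the semi-algorithm of \cite[\S4.3]{KLP2} for all face types. In parallel, enumerate the cyclically reduced words $s_1\cdots s_n$ together with tuples $u_1,\dots,u_{n-1}$ from a countable dense subset of $G$. Solve the equation $\rho(s_1)u_1\cdots\rho(s_n)u_n=1$ for $u_n$, and test whether the labels in the proof of Proposition \ref{prop:free} satisfy \eqref{eq:virt}. This is an open condition, so by Theorem \ref{thm:A} the search succeeds whenever $\rho$ is not Morse.

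Thus one of the two processes stops. It certifies that $\rho$ is Morse, or it exhibits a virtual $\eps$-deformation which is not faithful. For a fixed $\eps$ both statements can be true, so this is not a decision procedure for the Morse property.
\end{rem}

\end{document}
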